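\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\rA}{\mathbf{A}}
\newcommand{\rB}{\mathbf{B}}
\newcommand{\var}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
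\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vanishing on lifts of klt threefolds]{Kawamata--Viehweg vanishing and lifts of klt threefolds in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kawamata--Viehweg vanishing for semiample and big divisors on $W(k)$-lifts of threefolds that are klt in codimension two, when the Cartier indices are prime to $p$ and $p>3h+1$. Here $h$ is the Coxeter number of the transversal singularities. No Frobenius splitting is assumed, and the lift need not be equisingular. As applications, we obtain Kodaira vanishing, Grauert--Riemenschneider vanishing and invariance of plurigenera for such threefolds.
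\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Kodaira vanishing fails over $k$, but Deligne, Illusie and Raynaud showed that it holds for smooth varieties of dimension at most $p$ that lift to $W(k)$ \cite{DI}. Birational geometry needs more than this: the variety should be allowed to have klt singularities, and the divisor should be allowed to be a Weil divisor that is not ample. In this paper, we ask whether liftability still implies vanishing in that generality.

Onuki, Takamatsu and Yoshikawa \cite{OTY} answered this question for del Pezzo surfaces with rational double points (RDPs). They proved that quasi-$F$-split lifts satisfy a Kodaira-type vanishing, and they checked from a classification that all lifts of these surfaces are quasi-$F$-split. In dimension three, they also gave a smooth Fano variety to which the method does not apply \cite[Example~4.9]{OTY}, and varieties of general type are out of reach of any such splitting.

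Our main result is a vanishing theorem for singular threefolds of arbitrary Kodaira dimension. For a normal projective threefold $\var X$ over $k$, let $h(\var X)$ be the largest Coxeter number of the index one cover of a singular point of a general hyperplane section (Definition~\ref{def:h}). It measures the singularities along curves and ignores finitely many points. For example, $h(\var X)=1$ if the singularities are isolated. If the transversal types are $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$, the corresponding values are $n+1$, $2n-2$, $12$, $18$ and $30$.

\begin{theoremA}[Theorem~\ref{thm:KV}]\label{intro:KV}
Let $\var X$ be a normal projective threefold over $k$ with $p>3h(\var X)+1$, and let $X$ be a lift of $\var X$ over $W(k)$. Assume that a prime-to-$p$ multiple of $K_X$ is Cartier at all but finitely many points of $\var X$. Let $A$ be a semiample and big $\Q$-Cartier Weil divisor on $X$ whose Cartier index is prime to $p$. Then
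\[
H^j(X,\cO_X(K_X+A))=0\quad\text{and}\quad H^j(\var X,\cO_{\var X}(K_{\var X}+\var A))=0
\]
for all $j>0$. If $A$ is ample, it is enough that $p>2h(\var X)+1$.
\end{theoremA}

The assumption on $K_X$ is automatic if $\var X$ is canonical in codimension two. The bound on $p$ does not involve the degree of $\var X$, and $\var X$ need not be Cohen--Macaulay. A first consequence extends the theorem of Deligne, Illusie and Raynaud to canonical threefolds.

\begin{theoremA}[Corollary~\ref{cor:Kodaira}]\label{intro:Kodaira}
Let $\var X$ be a Cohen--Macaulay projective threefold with canonical singularities, and let $\var L$ be an ample line bundle. If $(\var X,\var L)$ lifts to $W(k)$ and $p>2h(\var X)+1$, then $H^i(\var X,\var L^{-1})=0$ for $i<3$.
\end{theoremA}

Since $A$ need not be ample in Theorem~\ref{intro:KV}, we also obtain the following two results. Without liftability, Grauert--Riemenschneider vanishing fails even on smooth threefolds (cf.~\cite{HK}). For the failure of invariance of plurigenera over other bases, see \cite{Bri,Kol}.

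\begin{theoremA}[Corollary~\ref{cor:GR}]\label{intro:GR}
Let $X$ be as in Theorem~\ref{intro:KV}, and let $f\colon X\to Z$ be a birational morphism to a projective $W(k)$-scheme. Then $R^jf_*\omega_X=0$ and $R^jf_*\omega_{\var X}=0$ for all $j>0$.
\end{theoremA}

\begin{theoremA}[Corollary~\ref{cor:pluri}]\label{intro:pluri}
Let $X$ be a lift of a normal Gorenstein projective threefold $\var X$ with $p>3h(\var X)+1$. If $K_X$ is semiample and big, then $h^0(mK)$ is the same on both fibers of $X$ for every $m\ge2$.
\end{theoremA}

The main case of Theorem~\ref{intro:KV} is $j=1$. A class in $H^1(X,K_X+A)$ is the boundary of a twisted $2$-form $\eta$ on a hyperplane section $V$. We turn $\eta$ into a pro-\'etale class on the generic fiber of $V$ and show that its Gysin image vanishes. This kills the original class up to a factor $p^{\mu}$, where $\mu$ is a rational number. Since the class is defined over the unramified ring $W(k)$, it vanishes as soon as $\mu<1$.

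The difficulty is that $V$ is singular. After a tame cover its closed fiber has RDPs, and these can be resolved simultaneously only after a ramified base change. We show that the ramification costs a denominator $p^{1-1/h}$. A $2$-form would seem to need this denominator twice, which is too much, but the second occurrence can be removed by subtracting a coherent class. The result is
\[
\mu=1-\frac1h+\frac{2}{p-1}
\]
for ample $A$, with one more summand $\frac1{p-1}$ for semiample $A$.

\begin{remark}
We add some comments on earlier work and on the limits of the result.
\begin{enumerate}
\item Vanishing theorems in degrees below the codimension of the singular locus were proved in characteristic zero in \cite{AJ,BBLSZ}. For a threefold that is singular along a curve, this range stops just before the case $i=2$ of Theorem~\ref{intro:Kodaira}. Further vanishing theorems under splitting or Fano-type assumptions can be found in \cite{Onu,IY,Pet}. Grauert--Riemenschneider vanishing in characteristic $p>5$ is known when the \emph{target} is a klt or $F$-pure threefold \cite{BK,Kaw}, whereas the target in Theorem~\ref{intro:GR} is arbitrary.
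\item Proposition~\ref{prop:Artin} is a variant of the vanishing for perfectoid cohomology that underlies Bhatt's work \cite{Bha}; we derive it from \cite{Zav}. The principle that a lift to $A_{\inf}/\xi^2$ splits the Hodge--Tate filtration appears in \cite[\S8]{BMS}, and the torsor that we use is the Higgs--Tate torsor of \cite{AGT}. The new points are the estimates for denominators in Section~\ref{sec:lifts} and their use on singular varieties.
\item We do not know whether the dependence on $h$ is necessary, or whether ``semiample'' can be replaced by ``nef''. Our results require $p\ge5$, so they do not reprove the cases $p=2,3$ treated in \cite{OTY}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

In this section, we define the invariant $h$ and prove two facts about the cohomology of $\cO^+$.

We write $W=W(k)$ and $K=W[1/p]$. Let $C$ be a completed algebraic closure of $K$, with ring of integers $\cO_C$ and valuation $v$ normalized by $v(p)=1$. For $a\in\Q$, the symbol $p^a$ denotes an element of valuation $a$. We fix a compatible system $\epsilon=(1,\zeta_p,\dots)$ of primitive roots of unity and set $\varrho=\zeta_p-1$, so that $v(\varrho)=\frac1{p-1}$. An element or a module is \emph{almost zero} if it is killed by $p^a$ for every $a>0$.

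\subsection{Lifts and transversal singularities}

A \emph{lift} of a normal projective $k$-variety $\var X$ is a flat projective $W$-scheme $X$ with closed fiber $\var X$. Then $X$ and $X_C$ are normal and integral. As $\var X$ is a principal divisor, we may assume that a Weil divisor $D$ on $X$ does not contain it, and we write $\var D$ for the restriction of $D$. A semiample divisor on $X$ is \emph{big} if its top self-intersection number on the fibers is positive.

\begin{definition}\label{def:h}
Let $x$ be a closed point of a normal surface $S$ over $k$. If $S$ is klt at $x$ and the index of $K_S$ at $x$ is prime to $p$, then the index one cover is smooth or an RDP. We set $h(S,x)=1$ in the first case, and we let $h(S,x)$ be the Coxeter number of the Dynkin diagram in the second. For all other singularities we set $h(S,x)=\infty$.

For a normal projective threefold $\var X$, we let $h(\var X)$ be the least $h\le\infty$ with the following property: a general member $S$ of any very ample complete linear system satisfies $h(S,x)\le h$ for all $x$.
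\end{definition}

\begin{remark}
General hyperplane sections of a canonical threefold have only RDPs, and those of a klt threefold are klt if $p>5$ \cite{ST}. Suppose that $\var X$ is canonical in codimension two and $p\ge5$. Then $h(\var X)$ is the largest Coxeter number of the geometric Dynkin diagrams at the generic points of the singular curves. Indeed, over the strict henselization at such a point, the exceptional curves of the minimal resolution are projective lines over the residue field that meet transversally. This resolution spreads out \'etale locally along the curve, and it restricts to a resolution with the same dual graph on every transversal section.
\end{remark}

\subsection{Cohomology of \texorpdfstring{$\cO^+$}{O+}}

For a projective $W$-scheme $X$, we regard $X_C$ as an adic space. Cohomology of $\cO^+/p^N$ is taken on the \'etale site, or equivalently on the pro-\'etale site, where we also have the completed sheaves $\hO^+$ and $\hO=\hO^+[1/p]$. A line bundle $L$ on $X$ defines an invertible sheaf $L\otimes\cO^+$, and there are natural maps $H^i(X,L/p^N)\to H^i(X_C,L\otimes\cO^+/p^N)$. We use the following facts about rigid spaces over $C$.

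\begin{enumerate}
\item[(P1)] The sheaf $\cO^+/p^N$ restricts to $\cO^+/p^N$ on Zariski closed subspaces \cite[Lemma~3.14]{Sch2}. If a proper map $g$ is an isomorphism over a Zariski open subset, then $Rg_*$ commutes with extension by zero from that subset \cite[Proposition~2.6.1]{Hub}.
\item[(P2)] For proper $Y$, the map $H^i(Y,\Z/p^N)\otimes\cO_C\to H^i(Y,\cO^+/p^N)$ is an almost isomorphism. For smooth proper $Y$, the same holds for $\hO^+$ and $\Z_p$-local systems (\cite[Theorems~5.1 and~8.4]{Sch1}, \cite[Theorem~3.17]{Sch2}).
\item[(P3)] On an admissible formal $\cO_C$-scheme with generic fiber of dimension $n$, the derived direct image of $\cO^+/p$ has quasi-coherent, almost coherent cohomology sheaves. They are almost zero in degrees $>n$ \cite[\S1.4]{Zav}.
\item[(P4)] Almost coherence is preserved by proper direct images. For each $a>0$, an almost coherent sheaf on $\bP^M_{\cO_C/p}$ receives a map from a finitely presented sheaf with kernel and cokernel killed by $p^a$ \cite[\S1.2]{Zav}.
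\end{enumerate}

\begin{notation}\label{not:f}
Let $X$ be a flat projective $W$-scheme and let $L$ be a semiample line bundle on $X$. We choose $m\ge1$ and $f\colon X\to\bP^M_W$ with $L^m\simeq f^*\cO(1)$. Let $E\subseteq X_K$ be the closed set of points at which $f_K$ is not quasi-finite, and let $j$ be the inclusion of $X_C\setminus E_C$ in $X_C$.
\end{notation}

\begin{proposition}\label{prop:Artin}
In Notation~\ref{not:f}, the module $H^i(X_C,j_!(L\otimes\cO^+/p^N))$ is almost zero for $i>n:=\dim X_C$ and $N\ge1$.
\end{proposition}

\begin{proof}
We may assume $N=1$. Write $m=p^cm'$ with $p\nmid m'$, and set $\cL=L\otimes\cO^+/p$. For $b\in\Z$, let $\cK_b$ be the derived direct image of $j_!\cL^b$ on $P=\bP^M_{\cO_C/p}$. Then $\cK_{b+m}=\cK_b(1)$. By (P1), the sheaf $j_!\cL^b$ is the kernel of the restriction to $E_C$. Hence $\cK_b$ has quasi-coherent, almost coherent cohomology by (P3) and (P4).

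We claim that $\cK_b$ is almost concentrated in degrees $\le n$ if $p^c\mid b$. Over an affine open subset of the formal completion of $\bP^M_W$ on which $\cO(1)$ is trivial, the $m'$-th power of $L^b$ is trivial. Thus $L^b$ is a summand of the structure sheaf of a finite \'etale $\mu_{m'}$-torsor $\fT$. Let $\fT\to\fT'$ be the Stein factorization of the map to this affine open subset, and let $T\to T'$ be its generic fiber over $C$. By Zariski's main theorem, $T\to T'$ maps the quasi-finite locus isomorphically onto the complement of a closed subspace $E'$ of dimension $\le n-1$. By (P1),
\[
R\Gamma(T,j_!\cO^+/p)=\operatorname{fib}\bigl(R\Gamma(T',\cO^+/p)\to R\Gamma(E',\cO^+/p)\bigr).
\]
Since $T'$ and $E'$ are affinoid, the claim follows from (P3).

Fix $a>0$ and $i>n$. The claim, (P4) and Serre vanishing show that $H^i(P,\cK_b(l))$ is killed by $p^a$ when $p^c\mid b$ and $l\gg0$. Applying this to the finitely many such $b$ in $[0,m)$, we see that $p^a$ kills $H^i(X_C,j_!\cL^q)$ for all large powers $q=p^e$.

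Write $\cO^+/p=\cO^{\flat+}/t$ with $t=p^\flat$. The $e$-th power of Frobenius is an isomorphism $\cO^{\flat+}/t\to\cO^{\flat+}/t^q$. It carries $\cL$ to an invertible $\cO^{\flat+}/t^q$-module $\cL_e$ with $\cL_e/t\simeq\cL^q$, and it carries multiplication by $t^a$ to multiplication by $t^{qa}$. The $t$-adic filtration of $\cL_e$ has $q$ graded pieces, each isomorphic to $\cL^q$. Thus $t^{qa}$ kills $H^i(X_C,j_!\cL_e)$, and so $p^a$ kills $H^i(X_C,j_!\cL)$.
\end{proof}

\begin{proposition}\label{prop:Gysin}
In Notation~\ref{not:f}, assume that $\dim X_C=d+1$. Let $\iota\colon V\hookrightarrow X$ be an effective Cartier divisor such that $V_C$ is integral of dimension $d$. Then for all
\[
\alpha\in H^d(X_C,L^{-1}\otimes\cO^+/p^N),\qquad \gamma\in H^d(V_C,\iota^*j_!(L\otimes\cO^+/p^N)),
\]
the class $\iota^*\alpha\cup\gamma\in H^{2d}(V_C,\cO^+/p^N)$ is almost zero.
\end{proposition}

\begin{proof}
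We trivialize Tate twists by $\epsilon$. The Kummer class of $V_C$ is a morphism $\iota_*\Z/p^N\to\Z/p^N[2]$. Tensoring it with a flat $\Z/p^N$-sheaf $\cF$ gives Gysin maps $\iota_*\colon H^i(V_C,\iota^*\cF)\to H^{i+2}(X_C,\cF)$ that satisfy the projection formula. The class $\iota_*\gamma$ has degree $d+2$, so it is almost zero by Proposition~\ref{prop:Artin}. Hence so is $\iota_*(\iota^*\alpha\cup\gamma)=\alpha\cup\iota_*\gamma$.

The space $X_C$ is smooth at each smooth point of $V_C$, and $\iota_*$ takes the class of such a point in $V_C$ to its class in $X_C$. Therefore
\[
\iota_*\colon H^{2d}(V_C,\Z/p^N)=\Z/p^N\longrightarrow H^{2d+2}(X_C,\Z/p^N)
\]
is split injective. We conclude by (P2).
\end{proof}

\section{Lifts with denominators}\label{sec:lifts}

This section contains the main estimates. We attach pro-\'etale classes to differential forms by means of a first-order lift with bounded denominators, and we construct such a lift for simultaneous resolutions of RDPs.

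\subsection{Definition and basic properties}

Let $A_{\inf}=W(\cO_C^\flat)$, $\xi=([\epsilon]-1)/([\epsilon^{1/p}]-1)$ and $\rB=B_{\mathrm{dR}}^+/\xi^2$. For a rational number $\lambda\ge0$, set
\[
J_\lambda=p^{-\lambda}\xi\,\cO_C\subseteq\rB,\qquad \rA_\lambda=A_{\inf}/\xi^2+J_\lambda\subseteq\rB.
\]
Then $\rA_\lambda$ is a $p$-adically complete square-zero extension of $\cO_C$ by $J_\lambda$. It is stable under $\Gal(\var K/K)$, and $J_\lambda[1/p]\simeq C(1)$.

\begin{definition}\label{def:lift}
Let $\fY$ be a smooth proper formal $\cO_C$-scheme. A \emph{$\lambda$-lift} of $\fY$ is a smooth $p$-adic formal $\rA_\lambda$-scheme $\wt\fY$ that reduces to $\fY$ modulo $J_\lambda$.
\end{definition}

Fix a $\lambda$-lift. Let $Y$ be the generic fiber of $\fY$, let $T$ be the tangent bundle of $\fY$, and let $\nu\colon Y_{\text{pro\'et}}\to\fY$ be the projection. We define a sheaf $\bA_\lambda$ of $\rA_\lambda$-algebras by pushing out
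\[
0\to\hO^+\otimes J_0\to\bA_{\inf}/\xi^2\to\hO^+\to0
\]
along $J_0\subseteq J_\lambda$. By smoothness, the $\rA_\lambda$-algebra maps $\nu^{-1}\cO_{\wt\fY}\to\bA_\lambda$ that lift the natural map to $\hO^+$ form a torsor under $T\otimes\hO^+\otimes J_\lambda$. We write its class as $s\otimes p^{-\lambda}\xi$, where
\[
s\in H^1(Y,T\otimes\hO^+).
\]
We denote by $\langle-,s^d\rangle$ the cup product with $s^d$ followed by the contraction $\Omega^d\otimes T^{\otimes d}\to\cO$.

\begin{lemma}\label{lem:trace}
Assume that $p$ is odd and that $Y$ is connected and projective of dimension $d\in\{1,2\}$. Assume that $\wt\fY$ carries a line bundle whose restriction $H$ to $\fY$ satisfies $(H^d)\neq0$. Then for $\beta\in H^d(\fY,\Omega^d)$, the image of $\langle\beta,s^d\rangle$ in $H^{2d}(Y,\hO)=C\cdot[\mathrm{pt}]$ has valuation
\[
v(\Tr\beta)+d\Bigl(\lambda+\frac1{p-1}\Bigr),
\]
where $\Tr$ is the trace of Serre duality on $Y$.
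\end{lemma}

\begin{proof}
We compute in two ways the obstruction in $H^2(Y,\hO^+\otimes J_\lambda)$ to lifting $H\otimes\hO^+$ to an invertible $\bA_\lambda$-module.

Each local section of the torsor gives such a lift, by pulling back the line bundle on $\wt\fY$. If the section is changed by a derivation $\partial$, then a transition function $g$ is multiplied by $1+\partial g/g$. So the obstruction is $\pm\langle c_1^{\mathrm{Hdg}}(H),s\rangle\otimes p^{-\lambda}\xi$.

On the other hand, the Teichm\"uller map is a morphism from the Kummer sequence $0\to\Z_p(1)\to(\cO^{\flat+})^\times\to(\hO^+)^\times\to1$ to the sequence
\[
0\to\hO^+\otimes J_\lambda\to\bA_\lambda^\times\to(\hO^+)^\times\to1 .
\]
It sends $\epsilon$ to $[\epsilon]-1=\varrho\xi\in J_\lambda$. So the obstruction is also $c_1^{\text{\'et}}(H)\otimes\varrho\xi$, and
\[
\langle c_1^{\mathrm{Hdg}}(H),s\rangle=\pm p^\lambda\varrho\,c_1^{\text{\'et}}(H).
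\]
By graded commutativity, $\langle c_1^{\mathrm{Hdg}}(H)^d,s^d\rangle=\pm d!\,(p^\lambda\varrho)^d(H^d)[\mathrm{pt}]$. This proves the formula for the class $c_1^{\mathrm{Hdg}}(H)^d$, which spans $H^d(Y,\Omega^d)$.
\end{proof}

The next proposition removes one of the two factors $p^\lambda$ on a surface.

\begin{proposition}\label{prop:divide}
Assume that $\dim Y=2$. Let $L$ be a line bundle on $\fY$ and let $\eta\in H^0(\fY,\Omega^2\otimes L)$. Then there are classes $c\in H^2(\fY,L)$ and $\gamma\in H^2(Y,L\otimes\hO^+)$ such that
\[
p^\lambda\gamma=\langle\eta,s^2\rangle-\nu^*c .
\]
\end{proposition}

\begin{proof}
The extension $\rA_\lambda/J_0=\cO_C\oplus J_\lambda/J_0$ is split, and $\bA_\lambda/J_0=\hO^+\otimes_{\cO_C}\rA_\lambda/J_0$. The reduction of $\wt\fY$ modulo $J_0$ is a deformation of $\fY$ over this split extension. Its local trivializations form a Zariski torsor under $T\otimes J_\lambda/J_0\simeq T/p^\lambda$, and each trivialization gives a lift $\nu^{-1}\cO_{\wt\fY}\to\bA_\lambda/J_0$. Therefore $s$ modulo $p^\lambda$ is the pullback of a class $\kappa\in H^1(\fY,T/p^\lambda)$.

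It follows that $\langle\eta,s^2\rangle$ modulo $p^\lambda$ is the pullback of $\langle\eta,\kappa^2\rangle\in H^2(\fY,L/p^\lambda)$. Since $H^3(\fY,L)=0$, this class lifts to some $c\in H^2(\fY,L)$. Then $\langle\eta,s^2\rangle-\nu^*c$ vanishes in $H^2(Y,L\otimes\hO^+/p^\lambda)$, so it is divisible by $p^\lambda$.
\end{proof}

\subsection{Simultaneous resolution}

We recall the following results of Artin and Shepherd-Barron (\cite{Art74}, \cite[Theorem~2.10]{SB}). Let $\Spf S$ be the base of a versal deformation over $W$ of an RDP with Weyl group $\fW$. The family has a simultaneous minimal resolution over a finite extension $S\subseteq S'$, where $S'$ is a power series ring over $W$. The group $\fW$ acts faithfully on $S'$ with invariants $S$, and the fixed loci of the simple reflections are transversal $W$-smooth divisors. Simultaneous resolutions of a family of surfaces can be constructed \'etale locally at the singular points, as algebraic spaces.

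\begin{proposition}\label{prop:Weyl}
Let $V$ be a lift of a projective surface whose singularities are RDPs with Coxeter numbers at most $h$, where $1\le h<p$. Set $\lambda=1-1/h$. Then there are a finite extension $K'/K$, a $W$-subalgebra $R\subseteq\cO_{K'}$, and a smooth proper formal $R$-scheme $\fY_R$ such that the following hold:
\begin{enumerate}
\item $\fY_R$ is a simultaneous minimal resolution of the formal completion of $V_R$;
\item the canonical embedding $\var K\to\rB$ maps $R$ into $\rA_\lambda$.
\end{enumerate}
In particular, $\fY=\fY_R\widehat\otimes_R\cO_C$ has the $\Gal(\var K/K')$-equivariant $\lambda$-lift $\fY_R\widehat\otimes_R\rA_\lambda$.
\end{proposition}

\begin{proof}
Fix a singular point of $\var V$. The order of $\fW$ is the product of its degrees, which are at most $h$. Thus it is prime to $p$, and we may choose coordinates $S'=W[[u_1,\dots,u_n]]$ on which $\fW$ acts linearly. By the description of the fixed loci, this representation is the sum of the reflection representation and a trivial one. Hence $S=W[[t_1,\dots,t_n]]$, where $t_i$ is a homogeneous polynomial in $u$ of degree $d_i\le h$, and the $t_i$ have no common zero in $k^n\setminus\{0\}$.

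The lift $V$ is induced by a local homomorphism $S\to W$. Extend it to $S'\to\cO_C$, and let $a=(a_1,\dots,a_n)$ be the image of $u$. Then $t_i(a)\in pW$ for all $i$. Suppose that $a\ne0$, and set $b=\min_l v(a_l)$. The vector $a/p^b$ has nonzero reduction, so some $t_i(a/p^b)$ is a unit. For this $i$ we have $d_ib=v(t_i(a))\ge1$. Therefore
\[
v(a_l)\ge1/h\quad\text{for all }l .
\]
The fiber through $a$ is a single $\fW$-orbit, so the degree of $K(a)/K$ divides $|\fW|$.

Doing this at every singular point, we find $e$ prime to $p$ such that all the coordinates $a_l$ lie in $K'=K(\varpi)$, where $\varpi^e=p$. They then lie in
\[
R=W+\{x\in\cO_{K'}\mid v(x)\ge1/h\}.
\]
So $V_R$ has a simultaneous minimal resolution. Its closed fiber is a scheme, and hence its completion $\fY_R$ is a formal scheme. This proves (1).

Choose $\varpi^\flat\in\cO_C^\flat$ with $(\varpi^\flat)^\sharp=\varpi$. Then $\xi'=p-[\varpi^\flat]^e$ lies in $J_0$, and the image of $\varpi$ in $\rB$ is $[\varpi^\flat](1+\xi'/(ep))$. Thus the image of $\varpi^i$ is
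\[
[\varpi^\flat]^i+\frac ie\cdot\frac{\varpi^i}{p}\,\xi' ,
\]
which lies in $\rA_\lambda$ if $i/e\ge1/h$. These powers and $1$ span $R$ over $W$, which proves (2).
\end{proof}

\subsection{Restriction to a divisor}

We now combine the results above. For a finite $W$-module $Q$, we write $Q_{\mathrm{tf}}$ for its maximal torsion-free quotient.

\begin{theorem}\label{thm:restrict}
In Notation~\ref{not:f}, assume that $\dim X_C=d+1$. Let $V\subseteq X$ be an effective Cartier divisor that is flat over $W$ and satisfies $V_K\not\subseteq E$. Assume one of the following:
\begin{enumerate}
\item $d=1$, $\var V$ is a smooth connected curve, and $p\ge3$;
\item $d=2$, $\var V$ is a connected normal surface whose singularities are RDPs with Coxeter numbers at most $h$ (where $h\ge 1$), and $p>3h+1$;
\item as in \textup{(2)}, but $L$ is ample and only $p>2h+1$ is assumed.
\end{enumerate}
Then for every $N\ge1$ the map
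\[
H^d(X,L^{-1}/p^N)\to H^d(V,L^{-1}/p^N)=H^d(V,L^{-1})/p^N\to H^d(V,L^{-1})_{\mathrm{tf}}/p^N
\]
is zero.
\end{theorem}

\begin{proof}
Let $\alpha\in H^d(X,L^{-1}/p^N)$, and lift $\alpha|_V$ to $\wt\alpha\in H^d(V,L^{-1})$. Let $\eta\in H^0(V,\omega_V\otimes L)$, and set $w=\Tr(\wt\alpha\cup\eta)\in W$. By Serre duality, it is enough to prove that $v(w)\ge N$.

In case (1), let $\fY$ be the formal completion of $V_{\cO_C}$, with the $0$-lift obtained by base change from $W$, and put $\lambda=0$. In cases (2) and (3), let $\fY$ and $\lambda$ be as in Proposition~\ref{prop:Weyl}. In all cases, let $\rho\colon Y\to V_C$ be the induced map. The sheaf $\omega_V$ pulls back to $\Omega^d_{\fY}$, so we may regard $\wt\alpha$ and $\eta$ as classes on $\fY$; this does not change $w$. An ample line bundle on $V$ pulls back to the $\lambda$-lift, so Lemma~\ref{lem:trace} applies.

\medskip\noindent\emph{Step 1: the class $\gamma$.}
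If $d=1$, set $\gamma=\langle\eta,s\rangle$. If $d=2$, let $\gamma$ and $c$ be as in Proposition~\ref{prop:divide}, and note that $\wt\alpha\cup c\in H^4(\fY,\cO)=0$. In both cases, Lemma~\ref{lem:trace} shows that the image of $\wt\alpha\cup\gamma$ in $C\cdot[\mathrm{pt}]$ has valuation
\begin{equation}\label{eq:val}
v(w)+\lambda+\frac d{p-1}.
\end{equation}

\medskip\noindent\emph{Step 2: restriction to the bad locus.}
Let $B=(E_C\cap V_C)\cup\Sing V_C$ and $B'=\rho^{-1}(B)$, so that $\dim B'\le d-1$. Put $\cL=L\otimes\cO^+/p^N$. Set $\delta=\varrho$ in case (2), and $\delta=1$ otherwise. We claim that the image of $\delta\gamma$ in $H^d(B',\cL)$ is almost zero.

This is clear if $d=1$. Suppose that $d=2$. By (P1), we have $H^2(B',\cL)=\bigoplus_ZH^2(Z,\cL)$, where $Z$ runs over the normalizations of the curves in $B'$. These curves are defined over $\var K$.

If $f\circ\rho$ does not contract $Z$, then $Z$ is birational to its image in $X_C$. Proposition~\ref{prop:Artin}, applied to the closure in $X$ of the corresponding curve of $X_K$, shows that $H^2(Z,\cL)$ is almost zero.

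Suppose that $f\circ\rho$ contracts $Z$. Then $L^m\otimes\cO^+$ is trivial on $Z$, and the $m$-th roots of a generator form a $\mu_m$-torsor. Hence $L\otimes\hO^+\simeq\bL\otimes_\Lambda\hO^+$ on $Z$, where $\Lambda=\Z_p[\mu_m]\subseteq\cO_C$ and $\bL$ is a local system of rank one with monodromy in $\mu_m$. The group $H^2(Z,\bL)$ is the module of coinvariants. It is free if $\bL$ is trivial, and it is killed by $\varrho$ otherwise. By (P2), it follows that $\varrho$ almost kills the torsion of $H^2(Z,L\otimes\hO^+)$. In case (3) we have $E=\emptyset$, so $\rho$ contracts $Z$. Then $\bL$ is trivial and the torsion is almost zero.

It remains to show that $\gamma|_Z$ is torsion. This is clear if $\bL$ is nontrivial, so we may assume that $L|_Z$ is trivial. The image of $\nu^*c$ in $H^2(Z,L\otimes\hO)$ is zero, because it factors through the second coherent cohomology of a curve. The lift and $\eta$ are invariant under an open subgroup of $\Gal(\var K/K)$. Hence $\langle\eta,s^2\rangle|_Z\otimes(p^{-\lambda}\xi)^{\otimes2}$ is an element of
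\[
H^2(Z,\hO)(2)\simeq C(1)
\]
that is fixed by an open subgroup. It vanishes by Tate's theorem \cite{Tat}. This proves the claim.

\medskip\noindent\emph{Step 3: conclusion.}
Let $a>0$. By Step~2, the class $p^a\delta\gamma$ modulo $p^N$ comes from the cohomology of the extension by zero of $\cL$ from $Y\setminus B'$. As $\rho$ is an isomorphism over $V_C\setminus B$, (P1) shows that it is the pullback of a class in $H^d(V_C,\iota^*j_!\cL)$. Proposition~\ref{prop:Gysin} now gives
\[
p^{2a}\delta\cdot(\wt\alpha\cup\gamma)\in p^NH^{2d}(Y,\hO^+).
\]
By (P2), the image of $H^{2d}(Y,\hO^+)$ in $C\cdot[\mathrm{pt}]$ is $\cO_C\cdot[\mathrm{pt}]$. Letting $a$ tend to $0$ and using \eqref{eq:val}, we obtain
\[
v(w)+\mu\ge N,\qquad\text{where }\mu=\lambda+\frac d{p-1}+v(\delta).
\]
In the three cases, $\mu$ is equal to
\[
\frac1{p-1},\qquad 1-\frac1h+\frac3{p-1},\qquad 1-\frac1h+\frac2{p-1},
\]
respectively, so $\mu<1$. Since $w\in W$, its valuation is an integer or $\infty$. Therefore $v(w)\ge N$.
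\end{proof}

\section{Lifts of klt threefolds}

In this section, we prove the theorems of the introduction. A tame cover reduces klt singularities and Weil divisors to the situation of Theorem~\ref{thm:restrict}.

\begin{notation}\label{not:main}
Let $X$ be a lift of a normal projective threefold $\var X$, and set $h=h(\var X)$. Let $A$ be a semiample and big $\Q$-Cartier Weil divisor on $X$. We assume that $p>3h+1$, or that $A$ is ample and $p>2h+1$. We also assume that there is an integer $r$ prime to $p$ such that $rA$ is Cartier and $rK_X$ is Cartier at all but finitely many points of $\var X$.

Set $\cF=\cO_X(K_X+A)$. Choose a very ample divisor $H$ on $X$ such that $\cO_X(H)$ and $\cF(H)$ have no higher cohomology. Let $V\in|H|$ be a lift of a general member $\var V$ of $|\var H|$. Then $\var V$ is normal and connected, $h(\var V,x)\le h$ for all $x$, and $rK_X$ is Cartier near $\var V$. Since $A$ is big, we may choose the lift so that the morphism defined by a multiple of $A$ is quasi-finite at the generic point of $V_K$.
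\end{notation}

\subsection{Reduction to rational double points}

An RDP whose Coxeter number is less than $p$ has completion $k[[x,y]]^G$, where $G\subseteq\mathrm{SL}_2(k)$ has order prime to $p$ \cite{Art77}. By the McKay correspondence, the Coxeter number is the sum of the degrees of the irreducible representations of $G$. In particular, it does not increase when $G$ is replaced by a subgroup.

\begin{lemma}\label{lem:CM}
In Notation~\ref{not:main}, let $D$ be an integral linear combination of $A$, $K_X$ and $H$. Then $\cO_X(D)$ is Cohen--Macaulay near $\var V$. In particular, its restrictions to $V$ and to $\var V$ are the reflexive sheaves attached to the restrictions of $D$.
\end{lemma}

\begin{proof}
The argument is the one used in \cite[Theorem~4.11]{OTY}. The completed local rings of $\var V$ are summands of regular rings, so they are strongly $F$-regular. Since $X$ is $\Q$-Gorenstein of index prime to $p$ near $\var V$, the variety $\var X$ is strongly $F$-regular there \cite{AKM}, and then $X$ is perfectoid BCM-regular there \cite[Theorem~6.27]{MS}. On such a ring, divisorial sheaves of $\Q$-Cartier divisors are Cohen--Macaulay (\cite[Lemma~4.12]{OTY}; see also \cite{CMPST}).
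\end{proof}

\begin{proposition}\label{prop:cover}
In Notation~\ref{not:main}, there are a finite surjection $\pi\colon X'\to X$ with $X'$ flat over $W$, and a line bundle $L$ on $X'$, such that the following hold:
\begin{enumerate}
\item $L^r\simeq\pi^*\cO_X(rA)$, and $\cO_X(-A)$ is a direct summand of $\pi_*L^{-1}$;
\item $V'=\pi^{-1}(V)$ is a $W$-flat Cartier divisor, and $\var V{}'$ is a connected normal surface whose singularities are RDPs with Coxeter numbers at most $h$;
\item the preimage of a general very ample curve on $\var V$ is smooth and connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $D_1=A+lH$ and $D_2=K_X+lH$ with $l\gg0$. Choose sections $\sigma_1,\dots,\sigma_4$ of $\cO_X(rD_1)$ and $\tau$ of $\cO_X(rD_2)$ that are general modulo $p$. Then the $\sigma_i$ have no common zero on $X$. On $\var V$, the five sections cut out a simple normal crossing divisor that avoids $\Sing\var V$. Consider the $\Z^2$-graded algebra
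\[
\cR=\Bigl(\bigoplus_{(a,b)\in\Z^2}\cO_X(aD_1+bD_2)\Bigr)[z_1,\dots,z_4,z]\Big/(z_1^r-\sigma_1,\dots,z_4^r-\sigma_4,\ z^r-\tau),
\]
where $\deg z_i=(1,0)$ and $\deg z=(0,1)$. Let $X'=\Spec_X\cR_{(0,0)}$. Each graded piece of $\cR$ is a finite direct sum of sheaves $\cO_X(aD_1+bD_2)$. Hence $X'$ is $W$-flat and $V'$ is a Cartier divisor.

Where $\sigma_i$ does not vanish, $z_i$ is a unit of $\cR$. Thus $\cR_{(1,0)}$ is an invertible sheaf on $X'$ whose $r$-th power is $\pi^*\cO_X(rD_1)$. Its inverse $\cR_{(-1,0)}$ contains $\cO_X(-D_1)$ as a summand. So $L=\cR_{(1,0)}\otimes\pi^*\cO_X(-lH)$ satisfies (1).

By Lemma~\ref{lem:CM}, $V'$ is $W$-flat, and $\var V{}'$ is obtained from $\var V$ by the same construction. In particular, $\var V{}'$ satisfies $S_2$. Over the smooth locus of $\var V$, it is the Kummer cover of a simple normal crossing divisor with five distinct components, so it is smooth and connected there. Thus $\var V{}'$ is normal and connected, and (3) follows as well.

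Near a singular point of $\var V$, the cover is \'etale in codimension one and dominates the index one cover $k[[x,y]]^G$. By purity of the branch locus, its completed local rings are $k[[x,y]]^{G'}$ for subgroups $G'\subseteq G$. This proves (2).
\end{proof}

\subsection{Kawamata--Viehweg vanishing}

\begin{theorem}[Theorem~\ref{intro:KV}]\label{thm:KV}
In Notation~\ref{not:main}, we have
\[
H^j(X,\cO_X(K_X+A))=0\quad\text{and}\quad H^j(\var X,\cO_{\var X}(K_{\var X}+\var A))=0
\]
for all $j>0$.
\end{theorem}

\begin{proof}
Let $\pi$, $L$ and $V'$ be as in Proposition~\ref{prop:cover}.

We first treat the surface $V$. The divisor $A|_V$ is semiample and big, so $H^0(\var V,\cO_{\var V}(-\var A))=0$. Let $\Gamma\subseteq V$ be a lift of a general, sufficiently ample curve $\var\Gamma$. We choose it so that the morphism defined by a multiple of $A|_V$ is quasi-finite at the generic point of $\Gamma_K$. Then
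\begin{equation}\label{eq:curve}
H^1(\var V,\cO_{\var V}(-\var A))\longrightarrow H^1(\var\Gamma,\cO_{\var\Gamma}(-\var A))
\end{equation}
is injective. The module $H^1(\Gamma,\cO_\Gamma(-A))$ is torsion free, because $A$ has positive degree on $\Gamma$. Apply Theorem~\ref{thm:restrict}\,(1) to $\pi^{-1}(\Gamma)\subseteq V'$ with $N=1$, and pass to the summand $\cO(-A)$ of $\pi_*L^{-1}$. We find that \eqref{eq:curve} is zero. Hence $H^1(\var V,\cO_{\var V}(-\var A))=0$, and so $H^2(V,\cO_V(-A))$ is torsion free. Serre duality and Nakayama's lemma also give $H^j(V,\cO_V(K_V+A))=0$ for $j>0$.

By Lemma~\ref{lem:CM}, there is an exact sequence
\[
0\to\cF\to\cF(V)\to\cO_V(K_V+A)\to0 .
\]
It shows that $H^j(X,\cF)=0$ for $j\ge2$.

Next we treat $j=1$. Apply Theorem~\ref{thm:restrict}\,(2) or (3) to $V'\subseteq X'$ and pass to the same summand. Since $H^2(V,\cO_V(-A))$ is torsion free, the map
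\[
H^2(X,\cO_X(-A)/p^N)\longrightarrow H^2(V,\cO_V(-A)/p^N)
\]
is zero for every $N$. Therefore
\[
H^2(X,\cO_X(-A-V)\otimes K/W)\longrightarrow H^2(X,\cO_X(-A)\otimes K/W)
\]
is surjective. Let $\omega^\bullet$ be the relative dualizing complex of $X/W$; its lowest cohomology sheaf is $\omega_X$, in degree $-3$. By Grothendieck and Matlis duality, the bottom arrow of the commutative square
\[
\begin{array}{ccc}
H^1(X,\cF)&\longrightarrow&H^1(X,\cF(V))=0\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\Ext^{-2}(\cO_X(-A),\omega^\bullet)&\longrightarrow&\Ext^{-2}(\cO_X(-A-V),\omega^\bullet)
\end{array}
\]
is injective. The left arrow is also injective, because it is the edge map in degree one from the lowest cohomology sheaf $\cF$ of $R\mathcal{H}om(\cO_X(-A),\omega^\bullet)$. Hence $H^1(X,\cF)=0$.

Finally, it follows that $\cF/p$ has no higher cohomology. The natural map $\cF/p\to\cO_{\var X}(K_{\var X}+\var A)$ is injective, and it is an isomorphism near the ample divisor $\var V$ by Lemma~\ref{lem:CM}. Its cokernel therefore has finite support, which gives the vanishing on $\var X$.
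\end{proof}

\subsection{Applications}

We end with the three consequences stated in the introduction.

\begin{corollary}[Theorem~\ref{intro:Kodaira}]\label{cor:Kodaira}
Let $\var X$ be a Cohen--Macaulay projective threefold with canonical singularities, and let $\var L$ be an ample line bundle. If $(\var X,\var L)$ lifts to $W$ and $p>2h(\var X)+1$, then $H^i(\var X,\var L^{-1})=0$ for $i<3$.
\end{corollary}

\begin{proof}
The variety $\var X$ is Gorenstein in codimension two, so the canonical divisor of the lift is Cartier at all but finitely many points of $\var X$. The lift of $\var L$ is ample. We conclude by Theorem~\ref{thm:KV} and Serre duality.
\end{proof}

\begin{corollary}[Theorem~\ref{intro:GR}]\label{cor:GR}
Let $X$ be as in Theorem~\ref{intro:KV}, with $p>3h(\var X)+1$, and let $f\colon X\to Z$ be a birational morphism to a projective $W$-scheme. Then $R^jf_*\omega_X=0$ and $R^jf_*\omega_{\var X}=0$ for all $j>0$.
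\end{corollary}

\begin{proof}
Let $M$ be an ample line bundle on $Z$. For $l\gg0$, the sheaf $R^jf_*\omega_X\otimes M^l$ is globally generated, and its module of sections is $H^j(X,\omega_X\otimes f^*M^l)$. This vanishes by Theorem~\ref{thm:KV}. The same argument applies to $\omega_{\var X}$.
\end{proof}

\begin{corollary}[Theorem~\ref{intro:pluri}]\label{cor:pluri}
Let $X$ be a lift of a normal Gorenstein projective threefold $\var X$ with $p>3h(\var X)+1$, and assume that $K_X$ is semiample and big. Then for every $m\ge2$, the map $H^0(X,\omega_X^m)\to H^0(\var X,\omega_{\var X}^m)$ is surjective, and $h^0(\var X,\omega_{\var X}^m)=h^0(X_K,\omega_{X_K}^m)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:KV} with $A=(m-1)K_X$ gives $H^1(X,\omega_X^m)=0$. Hence $H^0(\var X,\omega_{\var X}^m)$ is the reduction modulo $p$ of the free $W$-module $H^0(X,\omega_X^m)$.
\end{proof}

\end{document}
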